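\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\bT{\mathbf T}
\newcommand\bA{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\Gm{\mathbb G_m}
\newcommand\Ga{\mathbb G_a}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\dG{\check G}
\newcommand\dg{\check{\mathfrak g}}
\newcommand\dt{\check{\mathfrak t}}
\newcommand\fh{\mathfrak h}
\newcommand\tC{\widetilde C}
\newcommand\tW{\widetilde W}
\newcommand\In{\mathscr I}
\newcommand\Kl{\mathrm{Kl}}
\newcommand\Bun{\mathrm{Bun}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\IC{\mathrm{IC}}
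\newcommand\Hk{\mathrm{Hk}}
\newcommand\AS{\mathrm{AS}}
\newcommand\Kum{\mathrm{Kum}}
\newcommand\Swan{\mathrm{Swan}}
\newcommand\Rep{\mathrm{Rep}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\pr{\mathrm{pr}}
\newcommand\opp{\mathrm{opp}}
\newcommand\geo{\mathrm{geo}}

\begin{document}
\title[Kloosterman sheaves and their monodromy]{Kloosterman sheaves for reductive groups and their monodromy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinloth, Ng\^o and Yun attached a Kloosterman sheaf to every reductive group and determined its local and global monodromy. We give a shorter proof of their results. The monodromy at $0$ is read off from one Frobenius eigenvalue, which is computed with the Steinberg representation of a finite group. The monodromy at $\infty$ and the global monodromy follow from the bound $\dim V/h$ for the Swan conductor in a representation $V$, where $h$ is the Coxeter number. This bound comes from the Fourier transform in large characteristic, and from semicontinuity in general.
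\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Kloosterman sums and Kloosterman sheaves}
Let $\psi$ be a nontrivial additive character of a finite field $k$. Deligne \cite{D1} showed that the sums
\[
(-1)^{n-1}\sum_{x_1\cdots x_n=x}\psi(x_1+\dots+x_n),\qquad x\in k^\times,
\]
are the Frobenius traces of a pure local system of rank $n$ on $\Gm$. Inertia at $0$ acts on it through one unipotent Jordan block. At $\infty$ it is totally wild, with Swan conductor $1$. Its monodromy group was found by Katz \cite{K2}.

Following predictions of Gross and Frenkel--Gross \cite{FG}, Heinloth, Ng\^o and Yun \cite{HNY} extended this picture to all reductive groups. They wrote down a Hecke eigensheaf for $G$ whose eigenvalue $\Kl_{\dG}$ is pure and has principal unipotent monodromy at $0$. They showed that its adjoint Swan conductor at $\infty$ is the rank of $G$, and they computed its monodromy group. These are Theorems \ref{t1}, \ref{t2} and \ref{t3} below, numbered as in their paper. We prove all three.

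\subsection{Earlier proofs}
In \cite{HNY} the monodromy at $0$ is obtained from Gaitsgory's central sheaves, the multiplicity formula of G\"ortz--Haines, and Gabber's theorem on the monodromy filtration of nearby cycles. Yun's generalization \cite{Y2} uses cells in affine Weyl groups. The Swan conductor is computed in \cite{HNY} by resolving and stratifying Schubert varieties, separately for the types $ADE$, for the types $BCF$, and for $G_2$. The global monodromy requires a study of pinnings under the geometric Satake equivalence, as well as Katz's theorem in type $A$.

Xu and Zhu \cite{XZ} found a second approach to the last two questions; see also \cite{XY}. It uses a Satake equivalence for arithmetic $\mathscr D$-modules, the identification of the de Rham eigenvalue with the Frenkel--Gross connection, Baldassarri's comparison of $p$-adic and formal slopes, and $p$-adic companions.

\subsection{Method of proof}
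We construct the eigenvalue by the method of \cite{HNY}, which combines a clean extension with an affine morphism. The simplification is in the three monodromy statements, and it has two sources.

First, the formula for $\Kl^V_{\dG}(x)$ still makes sense at $x=0$. By affineness, the cohomology there injects into the inertia invariants. For the smallest representations $V$, the sum at $x=0$ is a matrix coefficient of the Steinberg representation of $G(k)$. It exhibits a Frobenius eigenvalue of such low weight that the monodromy must be principal unipotent.

Second, the Swan conductor need not be computed. If $G$ has rank $r$, the monodromy at $0$ already forces $\Swan_\infty(\Kl^{\Ad}_{\dG})\ge r$. Since $\dim\dg/h=r+r/h<r+1$, it is enough to prove
\[
\Swan_\infty(\Kl^V_{\dG})\le \dim V/h .
\]
The substitution $x=y^h$ turns $\Kl^V_{\dG}$ into a Fourier transform, which gives this bound for large $p$. Deforming the Artin--Schreier sheaf to a Kummer sheaf then gives it for all $p$. The same bound determines the global monodromy.

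The use of an automorphism group to describe the eigenvalue, the homogeneity of the phase, and the passage between characteristics all occur in Yun's papers \cite{Y1,Y2}, which build on \cite{HNY}. The bound is an $\ell$-adic counterpart of the slope comparison in \cite{XZ}. We claim only the proofs as new, not the statements. No result of these papers or of \cite{HNY} is assumed below.

\subsection{Organization}
In \S\ref{s1} we describe the bundles, and in \S\ref{s2} we state the results. Theorem \ref{t1} is proved in \S\ref{s3}, the bound and Theorem \ref{t2} in \S\ref{s4}, and Theorem \ref{t3} in \S\ref{s5}. The appendix verifies the compatibility of the eigen-isomorphisms with the commutativity constraint, which is left implicit in \cite[\S4.2]{HNY}.

\section{Structural groups and their bundles}\label{s1}

\subsection{Level structures}
Let $k$ be a finite field of characteristic $p$. Sheaves have $\Ql$-coefficients, with $\ell\neq p$, and functors are derived. Let $t$ be the coordinate on $\PP^1$, let $s=t^{-1}$, and let $C=\PP^1-\{0,\infty\}$.

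Let $G$ be a pinned split reductive group, with torus $T$ and opposite Borel subgroups $B=TU$ and $B^\opp$. Let $\mu_e$ act on $G$ by pinned automorphisms, where $p\nmid e$ and, as in \cite[\S1.1]{HNY}, $\mu_e\subset k$. Twisting by the Kummer cover $\tC\to C$ of degree $e$ gives a quasi-split group $\cG$ over $C$, with subgroups $\cT$ and $\cU$. The split case is $e=1$.

At $\infty$, let $I(0)\supset I(1)\supset I(2)$ be the Iwahori subgroup defined by $B$, its pro-unipotent radical, and the next step of its filtration. At $0$, let $I(0)^\opp\supset I(1)^\opp$ be defined by $B^\opp$, with quotient torus $\bT$. The model of $\cG$ over $\PP^1$ with level $I(m)^\opp$ at $0$ and $I(n)$ at $\infty$ is denoted $\cG(m,n)$. Put $I^-=\cG(0,1)(\bA^1)$.

We use the standard structure theory of loop groups \cite{PR}. The Iwahori--Weyl group is $\tW=W_a\rtimes\Omega$, where $\Omega$ consists of the elements of length zero. An affine root $a$ defines a group $U_a\cong\Ga$ of polynomial loops. It lies in $I(1)$ if $a>0$ and in $I^-$ if $a<0$.

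The quotient $I(1)/I(2)$ is a vector group. For split semisimple groups it is the product of the $U_a$ with $a$ simple. We fix a linear form $\phi$ on it which is \emph{generic}, meaning nonzero on every simple $U_a$.

\subsection{Principal bundles}
The stack $\Bun_{\cG(0,1)}$ is smooth \cite{He}, and the Kottwitz invariant gives a locally constant degree on it with values in $\Omega$. For $w\in\tW$, let $P_w$ be the bundle glued by $w$ from the trivial bundles on $\bA^1$ and on the disc at $\infty$. Its degree is the image of $w$ in $\Omega$, and its automorphism group is $I(1)\cap w^{-1}I^-w$.

\begin{lemma}\label{bundles}
Every $\cG(0,1)$-bundle over $\bar k$ is isomorphic to some $P_w$. If $w\in\Omega$, then $P_w\colon\operatorname{Spec}k\to\Bun_{\cG(0,1)}$ is an open immersion. Otherwise $\operatorname{Aut}(P_w)$ contains $U_a$ for some simple affine root $a$.
\end{lemma}

\begin{proof}
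We first trivialize the bundle on $\bA^1$. By Steinberg's theorem it is trivial over $F=\bar k(t)$. So on $\bA^1$ it is given by a class $g\in\cG(F)\backslash\cG(\mathbf A)/\mathbf K$, where $\mathbf A$ is the ad\`ele ring of $\bA^1$ and $\mathbf K$ is the group of integral points. By the Iwasawa decomposition, $g\in\cU(\mathbf A)\cT(\mathbf A)n\mathbf K$, where $n\in\cG(C)$ represents an element of the relative Weyl group; it is needed only at $0$.

The norm from the Kummer cover presents $\cT$ as the quotient of an induced torus by a torus, so it is surjective on ad\`eles. Line bundles on the affine line are trivial. Hence $\cT(\mathbf A)=\cT(F)(\cT(\mathbf A)\cap\mathbf K)$, and $g\in\cU(\mathbf A)\cT(F)n\mathbf K$. Since $\cU(F)$ is dense in $\cU(\mathbf A)$, the class of $g$ is trivial.

Next we show that $\Sigma=I^-\tW I(1)=I^-\tW I(0)$ is the whole loop group. It is stable under right multiplication by $I(0)$ and $\Omega$. So it suffices to show $wQ_a\subset\Sigma$ for each minimal parahoric $Q_a=I(0)\cup U_as_aI(0)$. Replacing $w$ by $ws_a$ if necessary, we may assume $wa<0$. Then $wQ_a=wI(0)\cup U_{wa}ws_aI(0)\subset\Sigma$.

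If $w\in\Omega$, then $\operatorname{Aut}(P_w)\cong I(1)\cap I^-$ is trivial. Moreover $P_w$ has no deformations, because the loop algebra is $\operatorname{Lie}I^-\oplus\operatorname{Lie}I(1)$. Thus $P_w$ is an \'etale monomorphism. If $w\notin\Omega$, choose a simple $a$ with $wa<0$.
\end{proof}

\section{The eigensheaf and its eigenvalue---Statement of results}\label{s2}

\subsection{The eigensheaf}
The stack $\Bun=\Bun_{\cG(1,2)}$ is a torsor over $\Bun_{\cG(0,1)}$ under $\mathbf H=\bT\times I(1)/I(2)$. For $\gamma\in\Omega$, a rational point over $P_\gamma$ gives an open immersion $j_\gamma\colon\mathbf H\to\Bun$, the \emph{big cell} of degree $\gamma$.

Write $\AS(f)$ for the pull-back by a function $f$ of the Artin--Schreier sheaf of $\psi$. Let $\Kum_\chi$ be the Kummer sheaf of a character $\chi$ of $\bT(k)$. The sheaf $A_{\phi,\chi}$ is given in degree $\gamma$ by
\[
A^\gamma=j_{\gamma,!}\bigl(\Kum_\chi\boxtimes\AS(\phi)\bigr)[\dim\mathbf H].
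\]
As base points we take points above the $\Omega$-translates of the trivial $\cG(0,2)$-bundle, where $\Omega$ acts by modification at $0$. For $\chi=1$ we obtain the pull-back of a sheaf $A_\phi$ on $\Bun_{\cG(0,2)}$. For $\chi\ne1$ the Frobenius structure of $A^\gamma$ depends on these choices through a scalar. We regard it as given up to a scalar, which is fixed in the appendix.

\subsection{Hecke operators}
The Hecke stack classifies two bundles, a point $x\in\tC$, and an isomorphism of the bundles away from the image of $x$. It has projections $\pr_1$ to $\Bun$ and $\pr_2$ to $\Bun\times\tC$. The Satake equivalence \cite{MV} attaches to $V\in\Rep(\dG)$ a perverse sheaf $\IC_V$ on the affine Grassmannian $\Gr$, normalized to have weight $0$. It defines
\[
\Hk_V(A)=\pr_{2,!}(\pr_1^*A\otimes\IC_V).
\]
We call $V$ homogeneous of degree $|V|\in\Omega$ if $\Hk_V$ shifts degrees by $|V|$. Irreducible representations are homogeneous.

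An ${}^L\cG$-local system is a $\mu_e$-equivariant tensor functor $V\mapsto E^V$ from $\Rep(\dG)$ to local systems on $\tC$. A perverse sheaf $A$ is a Hecke eigensheaf with eigenvalue $E$ if it is given isomorphisms $\Hk_V(A)\cong A\boxtimes E^V$ compatible with $\mu_e$, with composition, and with the commutation of Hecke operators \cite{Ga}.

\begin{theorem}\label{t1}
\begin{enumerate}
\item $A_\phi$ and $A_{\phi,\chi}$ are Hecke eigensheaves. Call their eigenvalues $\Kl(\phi)$ and $\Kl(\phi,\chi)$.
\item If $\cG$ is split, then $\Kl(\phi)$ is tame at $0$, and a generator of tame inertia acts by a principal unipotent element of $\dG$.
\item Each $\Kl^V(\phi,\chi)$ is pure of weight $0$.
\end{enumerate}
\end{theorem}

\subsection{The monodromy}
In the next three statements $G$ is split and almost simple, of rank $r$ and Coxeter number $h$. The inertia groups are denoted $\In_0$ and $\In_\infty$.

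\begin{theorem}\label{t2}
For all $p$ and $\chi$, the local system $\Kl^{\Ad}(\phi,\chi)$ has Swan conductor $r$ at $\infty$ and no nonzero $\In_\infty$-invariants.
\end{theorem}

\begin{theorem}\label{t3}
Let $p>2$. The Zariski closure $\dG_\geo$ of the geometric monodromy of $\Kl(\phi)$ is connected. It equals $\dG$ except in the following cases, where it is conjugate to the standard subgroup shown.
\[
\begin{array}{c|cccc}
\dG & A_{2n-1}\ (n\ge2) & D_n\ (n\ge5) & E_6 & B_3,\ D_4\\ \hline
\dG_\geo & C_n & B_{n-1} & F_4 & G_2
\end{array}
\]
\end{theorem}

In \cite{HNY}, Theorem \ref{t2} assumes that $p$ is good when $G$ is not simply laced, and Theorem \ref{t3} assumes $p>3$ in type $B_3$. We deduce both from the following bound and its proof.

\begin{theorem}\label{t4}
For all $p$ and all $V\in\Rep(\dG)$, we have $\Swan_\infty(\Kl^V(\phi))\le\dim V/h$.
\end{theorem}

\section{Proof of Theorem \ref{t1}}\label{s3}

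\subsection{First step: the eigenvalue}
This step follows the method of \cite[\S2.2, \S4.1]{HNY}.

\begin{lemma}\label{clean}
Let $S$ be a $k$-variety and let $K$ be an $(I(1)/I(2),\AS(\phi))$-equivariant complex on $\Bun\times S$. Then $K$ vanishes outside the big cells. In particular $A^\gamma$ is also the $*$-extension from its cell, so it is perverse and pure.
\end{lemma}

\begin{proof}
By Lemma \ref{bundles}, a geometric point $y$ outside the big cells has a constant orbit map $U_a\to\Bun\times S$ for some simple $a$. Then $\AS(\phi)|_{U_a}\otimes K_y$ is constant. As $\phi$ is generic, $K_y=0$.
\end{proof}

\begin{proposition}\label{eigen}
For homogeneous $V$ we have $\Hk_V(A^\gamma)=A^{\gamma+|V|}\boxtimes E_V^\gamma$, where $E^\gamma_V$ is a local system on $\tC$, pure of weight $0$.
\end{proposition}

\begin{proof}
Put $K=\pr_1^*A^\gamma\otimes\IC_V$. Let $j$ be the inclusion of the preimage of the big cell into the support of $\IC_V$. Locally in the smooth topology the Hecke stack is $\Bun\times\tC\times\Gr$, and $K$ is $A^\gamma\boxtimes\Ql\boxtimes\IC_V$. Hence $K[1]$ is perverse, $K$ is pure and universally locally acyclic over $\tC$, and $K=j_!j^*K=j_*j^*K$.

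The map $\pr_2$ is $\mathbf H$-equivariant, and it is proper on the support of $K$. By Lemma \ref{clean}, $\pr_{2,!}K=A^{\gamma+|V|}\boxtimes E$ for some complex $E$ on $\tC$. By properness, $E$ is pure of weight $0$ and has lisse cohomology sheaves.

Since $P_\gamma$ has no automorphisms, the fibre of $\pr_2\circ j$ over an $S$-point $(\cE,x)$ is a closed subscheme of finite type in the space of isomorphisms, over $\PP^1_S-x$, from $P_\gamma$ to the $\cG(0,1)$-bundle underlying $\cE$. This space is ind-affine over $S$, because $\PP^1_S-x$ is affine over $S$. So $\pr_2\circ j$ is affine. By Artin's theorem \cite[4.1]{BBD}, the complex $(\pr_2j)_!j^*K[1]=(\pr_2j)_*j^*K[1]$ is perverse. Thus $E$ lies in degree $0$.
\end{proof}

Composition of Hecke operators gives associative isomorphisms
\begin{equation}\label{comp}
E^\gamma_{V\otimes W}\cong E_V^{\gamma+|W|}\otimes E_W^\gamma .
\end{equation}
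For $\chi=1$, the action of $\Omega$ at $0$ commutes with $\Hk_V$ and identifies $E^\gamma_V$ with $E^0_V$. In the appendix we check, for every $\chi$, that identifications $E_V^\gamma\cong E_V^0$ can be chosen compatibly with \eqref{comp} and with commutativity. This gives parts (1) and (3) of Theorem \ref{t1}, with $\Kl^V(\phi,\chi)=E^0_V$.

\subsection{Second step: a formula for the eigenvalue}
From here until the appendix, $\cG$ is split. For $x\in C$ use the coordinate $z=t/(t-x)$, which sends $0,\infty,x$ to $0,1,\infty$. It identifies the fibre of $\pr_2$ over the trivial bundle with $\Gr\times C$, where $\Gr=G((z^{-1}))/G[[z^{-1}]]$. Put
\[
Y=\{g\in G[z,z^{-1}] : g\text{ normalizes }I(0)^\opp\text{ at }z=0\},\qquad
X=\{g\in Y: g(1)\in U\}.
\]
By the description in the proof of Proposition \ref{eigen}, the map $X\to\Gr$ is an open immersion onto the preimage of the big cells. Its intersection $X_{\le\lambda}$ with each Schubert variety $\Gr_{\le\lambda}$ is affine.

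We have $z=1+xs+O(s^2)$. So the value of $\phi$ on the expansion of $g\in X$ at $s=0$ is $f_+(g)+xf_0(g)$, where
\[
f_+(g)=\phi(g(1)),\qquad f_0(g)=\xi\bigl(g(1)^{-1}g'(1)\bigr).
\]
Here $\xi$ is the linear form on $\operatorname{Lie}G$ induced by $\phi$ on the first congruence subgroup. Let $\pi\colon X\times C\to C$ be the projection. Base change gives
\begin{equation}\label{formula}
\Kl^V(\phi,\chi)=\pi_!\bigl(\IC_V\otimes f_T^*\Kum_\chi\otimes\AS(f_++xf_0)\bigr),
\end{equation}
up to inverting both characters, which is harmless. We use this only if $\chi=1$, when the middle factor is absent, or if $|V|=0$, when $f_T(g)$ is the image in $T$ of $g(0)\in B^\opp$.

We shall specialize \eqref{formula} twice: to $x=0$, and from characteristic $0$ to characteristic $p$.

\begin{lemma}\label{spec}
Let $S$ be an excellent strictly henselian trait on which $\ell$ is invertible. Let $\pi\colon Z\to S$ be affine of finite type, with special fibre $Z_0$ and geometric generic fibre $Z_1$. If $K[1]$ is perverse on $Z$, then $H^i_c(Z_0,K)=0$ for $i<0$, and the specialization map $H^0_c(Z_0,K)\to H^0_c(Z_1,K)$ is injective.
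\end{lemma}

\begin{proof}
The functor $\pi_!$ is left t-exact. This is the affine Lefschetz theorem, due to Artin over a field and to Gabber over a trait \cite{Il}, \cite[Exp.~XV]{ILO}. So $\pi_!K[1]\in{}^pD^{\ge0}(S)$. This means that $\pi_!K$ lies in degrees $\ge0$ and that $R^0\pi_!K$ has no sections supported at the closed point.
\end{proof}

\subsection{Third step: the monodromy at $0$}
A dominant coweight is \emph{minuscule} if its pairings with all roots lie in $\{0,\pm1\}$; central coweights are allowed. Let $\lambda$ be either minuscule or the coroot $\theta^\vee$ of the highest root of a simple factor. Put $d=\langle2\rho,\lambda\rangle=\dim\Gr_\lambda$. Let $\IC'_\lambda$ be the intersection complex without Tate twist, which is $\Ql[d]$ on $\Gr_\lambda$.

\begin{lemma}\label{one}
Frobenius has the eigenvalue $1$ on $H^0_c(X_{\le\lambda},\IC'_\lambda\otimes\AS(f_+))$.
\end{lemma}

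\begin{proof}
Define $J$ on $G(k)/B^\opp(k)$ by $J(uB^\opp)=\psi(\phi(u))$ for $u\in U(k)$, and by $J=0$ off the open cell. Its sum over each fibre of the projection to $G/P$ vanishes, for every minimal parabolic $P\supsetneq B^\opp$. So $J$ lies in the Steinberg representation, and the Hecke operator $T_w$ of the finite Weyl group acts on $J$ by $(-1)^{l(w)}$.

The quotient $Y/B^\opp$ is an open subset of $\Gr$. In the component of $\gamma\in\Omega$ it is the orbit of $\gamma$ under $\{g\in G[z]:g(0)\in B^\opp\}$. This is a Birkhoff cell, so it contains exactly one $T$-fixed point. Put $Y_\lambda=(Y/B^\opp)\cap\Gr_\lambda$ and $X_\lambda=X\cap\Gr_\lambda$. Then
\[
S_\lambda:=\sum_{g\in X_\lambda(k)}\psi(f_+(g))=\sum_{g\in Y_\lambda(k)}J(g(1)).
\]

Suppose $\lambda$ is minuscule. Then $\Gr_\lambda$ is a flag variety of $G$, and there is $\gamma=z^{-\mu}w\in\Omega$ with $\mu$ conjugate to $\lambda$. As $l(\gamma)=0$, we have $l(w)=d$. The set $Y_\lambda$ is open, is $B^\opp$-stable, and has one $T$-fixed point. So it is the $B^\opp$-orbit of $\gamma$, an affine space of dimension $d$. Evaluation at $1$ maps its rational points onto those of $B^\opp wB^\opp/B^\opp$, and the two sets have the same size. Therefore
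\[
S_\lambda=(T_wJ)(1)=(-1)^d.
\]

Suppose $\lambda=\theta^\vee$. Then $\Gr_{\le\lambda}=\Gr_\lambda\cup\{1\}$, and $\Gr_\lambda$ is a line bundle over a flag variety \cite[\S7]{NP}. Its $G$-orbits are the zero section and its complement. The zero section contains $z^{-\lambda}$, so $Y_\lambda$ is the other orbit, that of $u_\theta(z)$. Represent its points by the $g\in G[z]$ with $g(0)=1$. These are permuted by $G(k)$-conjugation, and each $g(1)$ is a nontrivial unipotent element. The Steinberg character vanishes on such elements \cite[6.5.9]{Ca}. So the central element $\sum_g g(1)$ of the group algebra kills $J$, and
\[
S_\lambda=0.
\]

These calculations hold over every finite extension of $k$. Hence, as a virtual Frobenius module, $H^*_c(X_{\le\lambda},\IC'_\lambda\otimes\AS(f_+))$ is $\Ql$ in the first case, and is the stalk of $\IC'_\lambda$ at $1$ in the second. That stalk is $\Ql$ in degree $-d$ and has positive weights in the other degrees \cite{KL}. In both cases the eigenvalue $1$ occurs in some $H^i_c$.

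Affineness excludes $i<0$. For $i>0$ the group is $H^{d+i}_c(X_\lambda,\AS(f_+))$. Its eigenvalues are algebraic integers divisible by $|k|^i$, by Deligne's integrality theorem \cite[XXI, 5.2.2]{SGA7}. So $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(2)]
By Grothendieck's monodromy theorem, $\sigma\in\In_0$ acts by $\epsilon(\sigma)\exp(t_\ell(\sigma)N)$. Here $N\in\dg$ is nilpotent, and $\epsilon\colon\In_0\to\dG$ has finite image and centralizes $N$.

Apply Lemma \ref{spec} at $x=0$ to $\IC'_\lambda\otimes\AS(f_++xf_0)$ on $X_{\le\lambda}\times\bA^1$. By Lemma \ref{one}, the weight $0$ local system $\Kl^{V_\lambda}(\phi)$ has a nonzero $\In_0$-invariant vector of weight $-d$. The $i$-th graded piece of the monodromy filtration has weight $i$ \cite[1.8.4]{D2}. So $N^d\ne0$ on $V_\lambda$.

Let $\nu$ be the dominant Jacobson--Morozov cocharacter of $N$. We have just shown that $\langle\nu,\lambda\rangle\ge\langle2\rho,\lambda\rangle$. On the simple roots of $\dG$, the values of $\nu$ are at most $2$ and those of $2\rho$ equal $2$. Every simple root of $\dG$ occurs in one of the $\theta^\vee$. Hence $\nu=2\rho$, and $N$ is principal.

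The centralizer of a principal nilpotent is the product of $Z(\dG)$ and a unipotent group. So $\epsilon$ is central. Every character of $Z(\dG)$ is the central character of a minuscule $V_\lambda$, and $V_\lambda^{\In_0}\ne0$. Thus $\epsilon=1$.
\end{proof}

\section{Cohomological properties}\label{s4}

In \S\ref{s4} and \S\ref{s5}, $G$ is split and almost simple, and we work over $\bar k$. The sheaves $\Kl^V(\phi,\chi)$ are semisimple, since they are pure \cite[3.4.1]{D2}.

\subsection{Euler characteristics}
Let $\cF$ be a semisimple local system on $C$ which is tame at $0$. Put $h^0(\cF)=\dim H^0(C,\cF)=\dim H^2_c(C,\cF)$. The Grothendieck--Ogg--Shafarevich formula gives
\begin{equation}\label{gos}
\dim H^1_c(C,\cF)=\Swan_\infty(\cF)+h^0(\cF).
\end{equation}
The exact sequence $0\to H^0(C,\cF)\to\cF^{\In_0}\oplus\cF^{\In_\infty}\to H^1_c(C,\cF)$ then gives
\begin{equation}\label{lower}
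\dim\cF^{\In_0}+\dim\cF^{\In_\infty}\le\Swan_\infty(\cF)+2h^0(\cF).
\end{equation}
We also need the following observation of Deligne.

\begin{lemma}\label{twist}
For a complex $K$ on a torus, the Euler characteristic of $K\otimes\Kum_\chi$ does not depend on $\chi$.
\end{lemma}

\begin{proof}
Change $\chi$ one coordinate at a time. Push forward along that coordinate and apply the Grothendieck--Ogg--Shafarevich formula on $\Gm$.
\end{proof}

\subsection{Varying the characteristic}
All generic $\phi$ are conjugate under the adjoint torus and loop rotation, and this changes $\Kl$ only by a translation of $C$. So we take $\phi$ to be the sum of the Chevalley coordinates. Then $X_{\le\lambda}$, $f_+$, $f_0$ and $f_T$ are defined over $\ZZ$, and $X_{\le\lambda}$ is affine over $\ZZ$ for the same reason as before.

Fix $V=V_\lambda$ and $\chi$, with $\chi=1$ or $|V|=0$. Fix also a Kummer sheaf $\eta$ on $C$. Let $m$, prime to $p$, be a multiple of the orders of $\chi$ and $\eta$. These data make sense over $\ZZ[\mu_m,1/m\ell]$. We write $\Kl^V_{p'}$ for the sheaf \eqref{formula} in characteristic $p'$. By \cite[6.1]{BBD}, the complexes considered below in characteristic $0$, their direct images and their perverse cohomology specialize to the corresponding objects in all large characteristics.

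The form $\xi$ is the coordinate of the root $-\theta$, which has height $1-h$. So conjugation by $\rho^\vee(y)$, for $y\in\Gm$, acts on $X_{\le\lambda}$ with
\begin{equation}\label{homog}
f_+\mapsto yf_+,\qquad f_0\mapsto y^{1-h}f_0 .
\end{equation}
It preserves $\mathcal P=\IC_V\otimes f_T^*\Kum_\chi$.

\begin{proposition}\label{large}
For all large primes $p'$, the slopes of $\Kl^V_{p'}$ at $\infty$ are at most $1/h$.
\end{proposition}

\begin{proof}
Put $M=(f_++f_0)_!\mathcal P$, a complex on $\bA^1$. By \eqref{homog}, conjugation turns $f_++y^hf_0$ into $y(f_++f_0)$. So the pull-back of $\Kl^V_{p'}$ under $x=y^h$ is, up to shift, the restriction to $y\neq0$ of the Fourier transform of $M$.

For large $p'$ the complex $M$ comes from characteristic $0$, so it is tame at $\infty$ \cite[4.7.1]{K1}. By stationary phase \cite[2.3.3.1, 2.4.3]{La}, the Fourier transform of a complex which is tame at $\infty$ has slopes at most $1$ there. For $p'\nmid h$, the pull-back multiplies slopes by $h$.
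\end{proof}

\begin{proposition}\label{semi}
For all large primes $p'$,
\[
\dim H^1_c(C,\Kl^V_p\otimes\eta)\le\dim H^1_c(C,\Kl^V_{p'}\otimes\eta).
\]
\end{proposition}

\begin{proof}
Put $Z=X_{\le\lambda}\times C$, $K=\mathcal P\boxtimes\eta$ and $f=f_++xf_0$. In each characteristic the group in question is $H^1_c(Z,K\otimes\AS(f))$.

\emph{From $p$ to $0$.} Let $S$ be the strict localization of $\ZZ[\mu_{mp}]$ at a prime over $p$, and put $\varpi=\zeta_p-1$. On the affine open set $Z'=\{1+\varpi^pf\ne0\}$ of $Z_S$, the equation
\[
\bigl((1+\varpi u)^p-1\bigr)/\varpi^p=f
\]
defines an \'etale $\ZZ/p$-cover, with generator $u\mapsto\zeta_pu+1$; this is the deformation of \cite{SOS}. Its special fibre is $u^p-u=f$. So $\AS(f)$ extends to a local system on $Z'$ whose generic fibre is $\kappa(1+\varpi^pf)$, with $\kappa$ a Kummer sheaf of order $p$.

Extend $\IC_V$ from the generic fibre to $\Gr_{\le\lambda,S}$ by intermediate extension. On the special fibre we get a spherical perverse sheaf which has rank one on the open orbit $\Gr_\lambda$. It contains $\IC_V$ as a direct summand, since the Satake category is semisimple. Lemma \ref{spec}, applied to $K[1]$ twisted by the local system above, shows that the left side of the proposition is at most
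\[
b=\dim H^1_c\bigl(Z'_{\overline{\mathbb Q}},K\otimes\kappa(1+\varpi^pf)\bigr).
\]

\emph{From $0$ to $p'$.} Consider $D=f_!K$ on the line with coordinate $v$, in characteristic $0$ or $p'$. The action \eqref{homog}, combined with $x\mapsto y^hx$, multiplies $f$ by $y$. So on $v\neq0$ the cohomology sheaves of $D$ are sums of Kummer sheaves. Each simple perverse constituent of $D$ is therefore $\Ql[1]$, or a skyscraper at $0$, or a nontrivial Kummer sheaf extended by zero and shifted by $1$.

Apply $R\Gamma_c(-\otimes\kappa(1+\varpi^pv))$ in characteristic $0$, and $R\Gamma_c(-\otimes\AS(v))$ in characteristic $p'$. Both functors kill $\Ql[1]$ and send each of the other simple objects to a line in degree $0$. So $b$ and the right side of the proposition both count the nonconstant constituents of ${}^pH^1(D)$. This number is the generic rank of ${}^pH^1(D)$ plus the Euler characteristic of its stalk at $0$. It is therefore the same in characteristic $0$ and for large $p'$.
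\end{proof}

\subsection{Proof of Theorem \ref{t4}}
We may assume that $V$ is irreducible. Take $\chi=1$ and $\eta$ nontrivial. By Theorem \ref{t1}(2), $h^0(\Kl^V\otimes\eta)=0$ in every characteristic. Then \eqref{gos} and the two propositions give
\[
\Swan_\infty(\Kl^V_p)\le\Swan_\infty(\Kl^V_{p'})\le\dim V/h.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{t2}}
Write $\cF_\chi=\Kl^{\Ad}(\phi,\chi)$.

\smallskip\noindent\textbf{Step I: $\chi=1$.}
A principal nilpotent has $r$ Jordan blocks on $\dg$, none of size one. As $\cF_1$ is semisimple, $h^0(\cF_1)=0$. By \eqref{lower} and Theorem \ref{t4},
\[
r+\dim\dg^{\In_\infty}\le\Swan_\infty(\cF_1)\le r(h+1)/h<r+1 .
\]
Both assertions follow.

\smallskip\noindent\textbf{Step II: the conductors do not depend on $\chi$.}
By \eqref{formula} and Lemma \ref{twist}, the Euler characteristic of $\cF_\chi\otimes L$ is independent of $\chi$ for every local system $L$ on $C$. Take $L=\AS(x^n)$ with $n$ large and prime to $p$. The Euler characteristic is then $-\Swan_0(\cF_\chi)-n\dim\dg$, so $\cF_\chi$ is tame at $0$. Taking $L$ trivial now gives $\Swan_\infty(\cF_\chi)=r$.

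\smallskip\noindent\textbf{Step III: the invariants in large characteristic $p'$.}
The image $\Gamma$ of wild inertia is a finite nilpotent group, so it normalizes a maximal torus $\check T$ \cite{BS}. If $p'$ does not divide the order of the Weyl group, then $\Gamma\subset\check T$. Proposition \ref{large} gives
\[
r=\Swan_\infty(\cF_\chi)\le(\dim\dg-\dim\dg^\Gamma)/h\le r .
\]
So $\dg^\Gamma=\dt$, and $\dg/\dt$ has the single slope $1/h$. Thus $\In_\infty$ normalizes $\check T$, and its image in the Weyl group is generated by one element $w$. Swan conductors are integers, so each $w$-orbit of roots has at least $h$ elements.

Suppose $\dt^w\ne0$. Its centralizer is a proper Levi subgroup containing a lift $\dot w$ of $w$. It is not a torus, since $w\neq1$. Let $\mathfrak m$ be a simple factor of its Lie algebra, of rank $r'$ and Coxeter number $h'<h$. The fixed space of $\dot w$ in $\mathfrak m$ has dimension at least $r'$. But $\dt\cap\mathfrak m$ contributes nothing to it, and each orbit of roots contributes at most a line. So the $r'h'$ roots of $\mathfrak m$ form at least $r'$ orbits of size at least $h$, which is absurd. Hence $\dg^{\In_\infty}=\dt^w=0$.

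\smallskip\noindent\textbf{Step IV: the invariants in characteristic $p$.}
By Step III, $h^0(\cF_\chi)=0$ in large characteristic. Proposition \ref{semi} with $\eta$ trivial, together with \eqref{gos} and Step II, gives $h^0(\cF_\chi)=0$ in characteristic $p$. Tame inertia is procyclic, so $\dim\dg^{\In_0}\ge r$. Now \eqref{lower} gives $\dg^{\In_\infty}=0$. \qed

\section{Global monodromy}\label{s5}

\begin{corollary}\label{slopes}
If $p>2$, all slopes of $\Kl^V(\phi)$ at $\infty$ are at most $3/(2h)$.
\end{corollary}

\begin{proof}
We may assume that $V$ is faithful and contains the trivial representation. Let $c>0$ be its largest slope, and let $\Gamma$ be the image of the ramification group of upper index $c$. It is a nontrivial finite $p$-group. In $V^{\otimes n}$ the complement of the $\Gamma$-invariants has slope $c$. Its share of the dimension tends to $1-1/|\Gamma|\ge2/3$, because no $g\ne1$ in $\Gamma$ acts on $V$ by a scalar. Apply Theorem \ref{t4} to $V^{\otimes n}$.
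\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $H=\dG_\geo$. Its Lie algebra $\fh$ is semisimple \cite[1.3.9]{D2}. It contains $N$, and hence a principal $\mathfrak{sl}_2$. By Dynkin's classification (see \cite{SS}), $\fh$ is this $\mathfrak{sl}_2$, or $\dg$, or one of
\[
\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n},\quad
\mathfrak{so}_{2n+1}\subset\mathfrak{sl}_{2n+1},\quad
\mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n},\quad
\mathfrak f_4\subset\mathfrak e_6,\quad
\mathfrak g_2\subset\mathfrak{so}_7,\ \mathfrak{so}_8,\ \mathfrak{sl}_7 .
\]
Replacing $G$ by its adjoint group changes the components of $X$ by universal homeomorphisms, so it does not change \eqref{formula}. We may therefore assume that $\dG$ is simply connected.

\smallskip\noindent\textbf{Step I: $H$ is connected.}
The principal triples in $\fh$ are conjugate under $H^\circ$, and their centralizer in $\dG$ is $Z(\dG)$. So $H\subset H^\circ Z(\dG)$, and $\pi_0(H)$ is abelian. A character of $\pi_0(H)$ gives a rank one local system on $C$. It is unramified at $0$ by Theorem \ref{t1}(2). Its slope at $\infty$ is an integer, and is less than $1$ by Corollary \ref{slopes}. So it is a tame local system on $\bA^1$, hence trivial.

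\smallskip\noindent\textbf{Step II: $H$ is not too small.}
Suppose $\fh=\mathfrak{sl}_2$; we adapt an argument of Gross \cite[\S6.2]{HNY}. By Theorem \ref{t2}, wild inertia has nontrivial image in $\mathrm{PGL}_2$. This image has odd order, so it lies in a torus. The wild part of $\fh$ thus has dimension $2$, and it has a slope at least $1/2$. Corollary \ref{slopes} gives $h\le3$, so $\dG$ has type $A_1$ or $A_2$.

Suppose $\dG=\mathrm{SL}_{2n+1}$ and $H\subset\mathrm{SO}_{2n+1}$. By Theorem \ref{t2}, the standard representation is wild and is indecomposable under $\In_\infty$. So wild inertia has no invariants in it. But a self-dual representation of a group of odd order without invariants has even dimension. This contradiction shows that $H=\dG$ in type $A_{2n}$.

\smallskip\noindent\textbf{Step III: $H$ is not too large.}
By \eqref{lower} and Theorem \ref{t4}, we have $V^H\ne0$ whenever $N$ has more than $\dim V/h$ Jordan blocks on $V$. This happens in the following cases.
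\[
\begin{array}{c|c|c|c}
\dG & V & \text{Jordan blocks} & \dim V/h\\ \hline
A_{2n-1}\ (n\ge2) & \wedge^2 & 4n-3,\ 4n-7,\ \dots,\ 1 & n-\frac12\\
D_n\ (n\ge4) & \text{vector} & 2n-1,\ 1 & n/(n-1)\\
B_3,\ D_4 & \text{spin, half-spin} & 7,\ 1 & 4/3\\
E_6 & \text{minuscule} & 17,\ 9,\ 1 & 9/4
\end{array}
\]
So $\fh\neq\dg$ in these types. In type $D_4$, the group $H$ fixes a vector in all three representations of dimension $8$, which excludes $\mathfrak{so}_7$. In every type only one entry of Dynkin's list is left, and it is the one stated.
\end{proof}

\section{Appendix: Compatibility with the commutativity constraint}

We return to the setting of Proposition \ref{eigen}; all representations are homogeneous. Hecke operators at two points commute. With the sign convention of \cite{MV}, this gives isomorphisms of local systems on $\tC\times\tC$,
\[
R^\gamma_{V,W}\colon E_V^{\gamma+|W|}\boxtimes E_W^\gamma\longrightarrow E_V^\gamma\boxtimes E_W^{\gamma+|V|}.
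\]
In each variable they are natural, $\mu_e$-equivariant, and multiplicative with respect to \eqref{comp}. Exchanging $V$ and $W$ inverts them. On the diagonal they give the commutativity constraint of $\Rep(\dG)$.

An eigensheaf structure with eigenvalue $E^0$ amounts to natural $\mu_e$-equivariant isomorphisms $a_V^\gamma\colon E_V^\gamma\to E_V^0$, with $a^0_V=\mathrm{id}$, which
\begin{enumerate}
\item[(i)] turn \eqref{comp} into an isomorphism $m\colon E^0_{V\otimes W}\to E^0_V\otimes E^0_W$ independent of $\gamma$, and
\item[(ii)] turn every $R^\gamma_{V,W}$ into the identity.
\end{enumerate}
Their existence needs an argument; compare \cite[Appendix A]{JY}.

\begin{lemma}\label{rankone}
Each $R^\gamma_{V,W}$ has the form $u\boxtimes v$. If $\chi=1$, then $u$ is a multiple of the isomorphism $\iota$ given by the action of $\Omega$.
\end{lemma}

\begin{proof}
It suffices to check this at one point $(x,y)$.

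Let $\chi=1$, work on $\Bun_{\cG(0,2)}$, and fix $x\in\tC(k)$. An Iwahori-equivariant mixed perverse sheaf $K$ on one component of the affine flag variety at $0$ defines a Hecke operator. By Lemma \ref{clean} it sends $A^\gamma$ to $A^{\gamma+|K|}\otimes\Phi^\gamma(K)$ for a complex $\Phi^\gamma(K)$ of vector spaces. Commuting it with $\Hk_V$ at $x$ gives an isomorphism $R_{V,K}$, natural in $K$.

If $K$ is the skyscraper at an element of $\Omega$, then $\Phi^\gamma(K)=\Ql$ and $R_{V,K}=\iota$. If $K=\IC_w$ with $l(w)>0$, then $\Phi^\gamma(K)=0$, as in \cite[\S4.3]{HNY}. Indeed, the Hecke transform is then constant along the fibres of a $\PP^1$-fibration attached to a minimal parahoric at $0$. A fibre which meets a big cell also contains a point over some $P_{w'}$ with $l(w')=1$, where the transform vanishes.

Pure perverse sheaves are geometrically semisimple \cite[5.3.8]{BBD}. So $\Phi^\gamma$ is exact, it preserves weights, and $R_{V,K}=\iota\otimes v_K$ for pure $K$. For mixed $K$, the map $R_{V,K}$ commutes with Frobenius and so respects the grading by weights. As $E^\gamma_V$ is pure, $R_{V,K}$ is the sum of the $R_{V,\mathrm{gr}_iK}$, and it again has the form $\iota\otimes v_K$.

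Now take for $K$ the nearby cycles of $\IC_W$ as $y\to0$, which are mixed, perverse and Iwahori-equivariant. The Hecke stack is locally a product, and $\pr_2$ remains proper on supports at $y=0$. So $R_{V,K}$ is, up to sign, $R^\gamma_{V,W}$ at $x$ and a geometric generic $y$. This proves the lemma for $\chi=1$.

For general $\chi$, fix rational $x$ and $y$. The tensor $R=R^\gamma_{V,W}$ has rank one if and only if its $2\times2$ minors vanish, that is, $R_{13}R_{24}-R_{14}R_{23}=0$ on $E_V\otimes E_V\otimes E_W\otimes E_W$. In the definition of $A^\gamma$, replace $\Kum_\chi$ by an arbitrary complex on $\bT$. The Hecke operator at $x$ commutes with convolution on $\bT$, so it acts as convolution with a complex $Q^\gamma_V$. By the proof of Proposition \ref{eigen}, this convolution preserves pure perverse sheaves.

Commutation of Hecke operators defines $R$ on the convolutions of the $Q$'s. The difference above thus becomes a morphism between two pure perverse sheaves of the form $Q_V*Q_V*Q_W*Q_W$. Its image $Q$ is geometrically a direct summand of both. The difference for a given $\chi$ is obtained by applying $R\Gamma_c(\bT,-\otimes\Kum_\chi^{-1})$, which puts source and target in degree $0$. So its rank is the Euler characteristic of $Q\otimes\Kum^{-1}_\chi$. This is zero for $\chi=1$, and hence for all $\chi$ by Lemma \ref{twist}.
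\end{proof}

We now construct the $a^\gamma_V$. Applied to direct sums, the lemma shows that the factor $u$ is natural in $V$ and, up to a scalar, depends on $W$ only through $|W|$. It is $\mu_e$-equivariant because $R$ is so in the first variable. Let $a_V^\gamma$ be this factor of $R^0_{V,W}$ for $|W|=\gamma$, normalized so that $a_V^0=\mathrm{id}$. By multiplicativity and symmetry of $R$, conditions (i) and (ii) hold up to scalars which depend only on degrees.

Define $m$ using $\gamma=0$. The scalars by which it fails to be associative and commutative define a symmetric monoidal structure on $\Omega$-graded lines. Let $c(\mu)=\pm1$ be the self-commutation in degree $\mu$. Comparing categorical dimensions gives $\dim V=c(|V|)\operatorname{rank}E^0_V$, so $c=1$.

We thus have a strictly commutative Picard groupoid. It comes from a two-term complex of abelian groups \cite[XVIII, 1.4]{SGA4}, so it splits. Hence, after multiplying $a^\gamma_V$ by scalars depending on $(|V|,\gamma)$, the map $m$ is associative and commutative. Associativity with a third factor of degree $\gamma$ is condition (i). Commutativity is (ii) for $\gamma=0$, and multiplicativity then gives (ii) for all $\gamma$.

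It remains to treat Frobenius. For $\chi=1$ the $a_V^\gamma$ are multiples of $\iota$, so they commute with it. In general, Frobenius carries them to another solution of (i) and (ii), which differs from the first by scalars depending on $(|V|,\gamma)$. These scalars form a symmetric $2$-cocycle on $\Omega$. Its values lie in the divisible group of $\ell$-adic units of weight $0$, so it is a coboundary. Rescaling the Frobenius structures of the $A^\gamma$ accordingly makes all $a^\gamma_V$ defined over $k$. This completes the proof of Theorem \ref{t1}. \qed

\end{document}
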